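\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\tikzset{vx/.style={circle,draw,fill=white,inner sep=0pt,minimum size=15pt,font=\scriptsize},
lb/.style={midway,fill=white,inner sep=1pt,font=\scriptsize}}

\begin{document}

\title{Essential compact Coxeter polyhedra in hyperbolic $6$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct two compact Coxeter polyhedra in $\HH^6$, with 11 and 13 facets, and prove that they are essential. This shows that the finite class of Felikson and Tumarkin does not contain all the essential polyhedra of dimension at least 6. We also obtain a compact Coxeter polyhedron in $\HH^6$ with a facet orthogonal to all of its neighbours.
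\end{abstract}

\section{Introduction}

Compact Coxeter polyhedra in the hyperbolic space $\HH^n$ become scarce as $n$ grows. Vinberg \cite{V84} proved that there are none for $n\ge30$, and Kolpakov \cite{K26} has recently lowered this to $n\ge18$. Examples are known only for $n\le8$. The first ones in dimensions 6, 7 and 8 were found by Bugaenko \cite{B84,B90,B92}. Further examples in $\HH^6$ appear in Tumarkin's classification of the polyhedra with $n+3$ facets \cite{T07}. For $n+4$ facets we refer to Felikson and Tumarkin \cite{FT08} and Mcleod \cite{M26}.

There are two standard ways to make new polyhedra from old ones. One may pass to a reflection subgroup of finite index, which is how Allcock \cite{A06} produced infinitely many compact examples in $\HH^6$. One may also glue two polyhedra along congruent facets, as Makarov \cite{Ma68} did in dimensions 4 and 5. Felikson and Tumarkin \cite{FT14} call a compact Coxeter polyhedron \emph{essential} if it arises in neither way. That is, its reflection group lies in no larger discrete reflection group, and no hyperplane divides it into two Coxeter polyhedra. They introduced the class $\mathcal P$ of compact Coxeter polyhedra of dimension $n\ge4$ with $N$ facets and at most $N-n-2$ pairs of disjoint facets. They proved that $\mathcal P$ is finite, gave an algorithm which lists it, and observed that it contains every polyhedron of dimension at least 6 known to be essential. This leaves the question of whether it contains all the essential polyhedra of those dimensions. If it did, their classification would be reduced to running that algorithm.

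A second question comes from Makarov's construction, which uses facets meeting all adjacent facets at right angles. We will call these \emph{orthogonal facets}. They underlie the infinitely many commensurability classes of compact Coxeter polyhedra in $\HH^4$ and $\HH^5$ found by Bogachev, Douba and Raimbault \cite{BDR24}, and they give rise to sphere packings \cite{KN19} and bending deformations \cite{JM87}. Can a compact Coxeter polyhedron of dimension greater than 5 have an orthogonal facet? We know of no example in the literature.

We answer both questions by applying Vinberg's algorithm \cite{V72} to suitable lattices in the quadratic spaces
\[
f_1=-2\varphi x_0^2+x_1^2+\ldots+x_6^2,\qquad
f_2=-\sqrt2\,x_0^2+x_1^2+\ldots+x_6^2,
\]
where $\varphi=(1+\sqrt5)/2$.

\begin{theorem}\label{main}
The schemes in Figure~\ref{schemes} are the Coxeter schemes of compact polyhedra $P_1,P_2\subset\HH^6$. Ten copies of $P_1$ form a compact Coxeter polyhedron which has two disjoint orthogonal facets. Both $P_1$ and $P_2$ are essential, and neither belongs to $\mathcal P$.
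\end{theorem}

The two groups are maximal arithmetic reflection groups, but their commensurability classes are not new. Indeed, $2f_1$ and $(2+\sqrt2)f_2$ are equivalent, over $\mathbb Q(\sqrt5)$ and $\mathbb Q(\sqrt2)$ respectively, to Bugaenko's diagonal forms with first coefficients $-\varphi$ and $-(1+\sqrt2)$. We do not settle the harder question of whether $\HH^6$ contains a non-arithmetic compact Coxeter polyhedron.

The paper is organised as follows. Section~\ref{background} fixes notation and recalls the algorithm, and Section~\ref{compact} gives a test for compactness. In Section~\ref{results} we construct the polyhedra, prove the first two assertions of Theorem~\ref{main}, and deduce two corollaries. In Section~\ref{smaller} we finish the proof by showing that the polyhedra are essential.

\section{Background}\label{background}

Let $f$ be $f_1$ or $f_2$, and let $(\,,)$ be the corresponding bilinear form on the real vector space with basis $v_0,\ldots,v_6$. We write $(k_0;k_1,\ldots,k_6)$ for $\sum k_iv_i$. The points of $\HH^6$ are the rays in the cone $\mathfrak C=\{x: (x,x)<0,\ x_0>0\}$. A vector $e$ of positive \emph{norm} $(e,e)$ defines a hyperplane $\Pi_e$, a halfspace $(x,e)\le0$, and a reflection
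\[
R_ex=x-\frac{2(x,e)}{(e,e)}\,e.
\]

Suppose that vectors $e_i$ of positive norm have pairwise non-positive products, and that their halfspaces have a common interior point. Then they are the outward normals to the facets of an acute-angled polyhedron. Put
\[
g_{ij}=-\frac{(e_i,e_j)}{\sqrt{(e_i,e_i)(e_j,e_j)}}\qquad(i\ne j).
\]
The polyhedron is a \emph{Coxeter polyhedron} if each $g_{ij}$ is either $\cos(\pi/m)$ for an integer $m\ge2$, or is at least 1. Its \emph{Coxeter scheme} has a node for each $e_i$. Two nodes are not joined if $m=2$, and are otherwise joined by an edge labelled $m$, the label 3 being omitted. They are joined by a dashed edge if $g_{ij}>1$. The value $g_{ij}=1$ will not occur.

A subscheme is \emph{elliptic} if its Gram matrix is positive definite. A minimal non-elliptic subscheme with non-degenerate Gram matrix is called \emph{Lann\'er}; a dashed edge is an example. The elliptic subschemes with $k$ nodes correspond to the faces of codimension $k$. In particular, two facets of our polyhedra are adjacent unless their nodes are joined by a dashed edge. These facts, and the lists of elliptic and Lann\'er schemes, can be found in \cite{V85}.

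Now let $\Delta$ be a discrete reflection group, and let $P'$ be a chamber of $\Delta$ containing the point $v_0$. The outward normals of $P'$ will be called \emph{simple}. The \emph{height} of $e=(k_0;k_1,\ldots,k_6)$ is $k_0^2/(e,e)$. It increases with the distance from $v_0$ to $\Pi_e$. We use Vinberg's algorithm in the following form.

\begin{proposition}[Vinberg \cite{V72}; see also {\cite[Chapter 28]{CS}}]\label{algorithm}
Let $e$ be a normal to a mirror of $\Delta$, with $k_0>0$. Then $e$ is simple if and only if it has non-positive product with every simple normal of smaller height, including those of height zero.
\end{proposition}

\section{Determining whether a polyhedron is compact}\label{compact}

Let $P$ be a Coxeter polyhedron with finitely many normals $e_i$, which span the whole space, and with connected scheme. For a set $S$ of nodes, define
\[
K=\{x:(x,e_i)\le0\text{ for all }i\},\qquad
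K_S=\{x\in K:(x,e_i)=0\text{ for }i\in S\}.
\]
The first two parts of the next proposition are due to Vinberg \cite{V72}. We state them in terms of schemes, as in \cite[Section 3]{M11}, and include the short proofs.

\begin{proposition}\label{test}
\begin{enumerate}
\item Suppose that $x_0\ge0$ on $K$, and that every non-elliptic subscheme contains a subscheme $S$ with $K_S=\{0\}$. Then $K\setminus\{0\}\subset\mathfrak C$, and $P$ is compact.
\item Suppose that $S$ is Lann\'er, that $T$ is elliptic, disjoint from $S$ and not joined to $S$, and that $|S|+|T|=7$. Then $K_S=\{0\}$.
\item If a linear combination of the $e_i$, $i\in S$, equals $\sum_{j\in S'}\lambda_je_j$ with all $\lambda_j>0$, then $K_S\subset K_{S'}$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. The cone $K$ contains no line, so it is generated by its extreme rays. The normals orthogonal to such a ray span a subspace of dimension 6, and by hypothesis they form an elliptic subscheme. The ray therefore has negative norm, and lies in the convex cone $\mathfrak C$.

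2. Let $x\in K_S$. The inverse of the Gram matrix of a connected elliptic scheme has positive entries. Hence the projection of $x$ to the orthogonal complement of $T$ has the form $x'=x+\sum_{j\in T}\lambda_je_j$, where $\lambda_j\ge0$, and the support of $\lambda$ is a union of components of $T$. Then $x'\in K_{S\cup T}$. The seven normals of $S\cup T$ are independent, so $x'=0$. For $i\notin T$ it follows that
\[
0\ge(x,e_i)=-\sum_j\lambda_j(e_j,e_i)\ge0.
\]
Thus the support of $\lambda$ is not joined to the rest of the scheme. It must be empty, and $x=0$.

3. Take the product of the given identity with $x\in K_S$.
\end{proof}

\section{Results}\label{results}

Let $P_1$ and $P_2$ be the polyhedra whose normals, for $f_1$ and $f_2$ respectively, are listed in Table~\ref{vectors}. In both cases the first six normals impose the inequalities
\begin{equation}\label{order}
x_1\ge x_2\ge\ldots\ge x_6\ge0.
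\end{equation}
The others have negative product with $v_0$, so the polyhedra have interior points. The normal $e_7$, or $b_3$, together with (\ref{order}), shows that $x_0\ge0$ on $K$.

\begin{table}[ht]
\centering
\caption{The normals of $P_1$ (above) and $P_2$ (below). Here $u=1+\sqrt2$ and $w=2+\sqrt2$.}\label{vectors}
\medskip
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|l|c}
 & vector & norm\\ \hline
$e_i$ & $-v_i+v_{i+1}\quad(1\le i\le5)$ & 2\\
$e_6$ & $-v_6$ & 1\\
$e_7$ & $v_0+\varphi(v_1+v_2)$ & 2\\
$e_8$ & $\varphi(v_0+v_1+v_2+v_3+v_4)$ & 2\\
$e_9$ & $\varphi(v_0+2v_1)$ & 2\\
$e_{10}$ & $\frac12\varphi^2v_0+v_1+\frac12\varphi(v_1+\ldots+v_6)$ & 1\\
$e_{11}$ & $2\varphi^2v_0+\varphi^3(v_1+\ldots+v_5)+v_6$ & 2\\ \hline
$d_3,a_3,o,a_1,c_1$ & $-v_i+v_{i+1}$ for $i=1,\ldots,5$ in this order & 2\\
$c_2$ & $-\sqrt2\,v_6$ & 2\\
$b_3$ & $v_0+v_1+v_2$ & $2-\sqrt2$\\
$b_2$ & $v_0+\sqrt2\,v_1$ & $2-\sqrt2$\\
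$a_2$ & $uv_0+v_1+v_2+v_3+\frac1{\sqrt2}(v_1+\ldots+v_6)$ & 2\\
$b_1$ & $(u;\,u,1,1,1,0,0)$ & $2-\sqrt2$\\
$c_3$ & $(uw;\,uw,w,u,u,u,1)$ & 2\\
$d_2$ & $(w^2;\,w^2,w,w,w,w,w)$ & 2\\
$d_1$ & $(u^3+1;\,u^3,u^2,u^2,u^2,2u,0)$ & 2
\end{tabular}
\end{table}

The non-zero products of distinct normals of $P_1$ are
\begin{gather*}
(e_i,e_{i+1})=-1\ \ (1\le i\le5),\qquad (e_1,e_{10})=(e_9,e_{10})=(e_6,e_{11})=-1,\\
(e_2,e_7)=(e_4,e_8)=-\varphi,\qquad (e_6,e_{10})=-\varphi/2,\\
(e_1,e_9)=(e_8,e_9)=(e_5,e_{11})=(e_7,e_{11})=-2\varphi,\qquad (e_9,e_{11})=-2\varphi^4.
\end{gather*}
For $P_2$ they are, with $i\ne j$ in $\{1,2,3\}$,
\begin{gather*}
(o,a_i)=(a_i,b_i)=(a_i,c_i)=(a_i,d_i)=-1,\qquad (c_i,c_j)=(b_i,d_j)=-\sqrt2,\\
(c_i,d_i)=-2-2\sqrt2,\qquad (d_i,d_j)=-4-3\sqrt2.
\end{gather*}
So both are Coxeter polyhedra, with the schemes shown in Figure~\ref{schemes}. The permutation
\[
\sigma=(1\ 5)(2\ 4)(6\ 10)(7\ 8)(9\ 11)
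\]
preserves the Gram matrix of $P_1$, and so is induced by a symmetry of $P_1$. In the same way the group $S_3$ acts on $P_2$ by permuting the subscripts.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.2,baseline=1.4cm]
\foreach \n/\x/\y in {1/-2/0.8,2/-1.7/2.4,3/0/3,4/1.7/2.4,5/2/0.8,6/0.6/-0.2,7/-0.6/1.9,8/0.6/1.9,9/-0.6/0.8,10/-0.6/-0.2,11/0.6/0.8}
  \node[vx] (n\n) at (\x,\y) {\n};
\draw[thick] (n1)--(n2)--(n3)--(n4)--(n5);
\foreach \p/\q/\m in {5/6/4,1/10/4,9/10/4,6/11/4,6/10/5,2/7/5,4/8/5}
  \draw[thick] (n\p)--(n\q) node[lb] {\m};
\foreach \p/\q in {1/9,8/9,9/11,5/11,7/11} \draw[dashed] (n\p)--(n\q);
\end{tikzpicture}
\qquad
\begin{tikzpicture}[baseline=0cm]
\node[vx] (o) at (0,0) {$o$};
\foreach \i/\s/\t/\p/\q in {1/90/120/70/110,2/210/240/190/230,3/330/0/310/350}{
  \node[vx] (a\i) at (\s:2.2) {$a_\i$};
  \node[vx] (c\i) at (\t:1.5) {$c_\i$};
  \node[vx] (b\i) at (\p:3.1) {$b_\i$};
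  \node[vx] (d\i) at (\q:3.1) {$d_\i$};
  \draw[thick] (o)--(a\i)--(c\i);
  \draw[thick] (a\i)--(d\i);
  \draw[thick] (a\i)--(b\i) node[lb] {8};}
\foreach \p/\q in {1/2,2/3,3/1} \draw[thick] (c\p)--(c\q) node[lb] {4};
\end{tikzpicture}
\caption{The Coxeter schemes of $P_1$ and $P_2$. The twelve dashed edges $c_id_i$, $b_id_j$, $d_id_j$ ($i\ne j$) of the second scheme are not drawn.}\label{schemes}
\end{figure}

We now prove the first assertion of Theorem~\ref{main}.

\begin{proposition}\label{bounded}
The polyhedra $P_1$ and $P_2$ are compact.
\end{proposition}

\begin{table}[ht]
\centering
\caption{Lann\'er subschemes $S$ of $P_1$ and $P_2$, up to symmetry, and elliptic subschemes $T$ not joined to them.}\label{lanner}
\medskip
\small
\begin{tabular}{l|l|l}
$S$ & $T$ & type of $T$\\ \hline
$2,3,4,5,7$ & $9,10$ & $B_2$\\
$2,3,4,7,8$ & $6,10$ & $I_2(5)$\\
$3,4,5,8$ & $1,7,10$ & $B_2+A_1$\\
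$4,5,6,8$ & $1,2,7$ & $H_3$\\
$5,6,10$ & $2,3,7,8$ & $H_3+A_1$\\
$6,9,10$ & $2,3,4,7$ & $H_4$\\
$1,9$ & $3,4,5,6,7$ & $B_4+A_1$\\
$8,9$ & $2,3,5,6,7$ & $H_3+B_2$\\
$9,11$ & &
\end{tabular}
\quad
\begin{tabular}{l|l|l}
$S$ & $T$ & type of $T$\\ \hline
$o,a_1,c_1,c_2,a_2$ & $b_3,d_3$ & $2A_1$\\
$b_1,a_1,o$ & $c_2,c_3,b_2,b_3$ & $B_2+2A_1$\\
$b_1,a_1,c_1$ & $a_2,b_2,a_3,b_3$ & $2I_2(8)$\\
$b_1,a_1,d_1$ & $a_2,c_2,c_3,a_3$ & $F_4$\\
$c_1,c_2,c_3$ & $o,b_1,b_2,b_3$ & $4A_1$\\
$b_2,d_1$ & $o,a_3,c_3,c_2,b_1$ & $B_4+A_1$\\
$c_3,d_3$ & &\\
$d_1,d_2$ & &
\end{tabular}
\end{table}

\begin{proof}
We first show that every non-elliptic subscheme contains one of the schemes $S$ in Table~\ref{lanner}, or an image of one under a symmetry. Let $X$ be a connected subscheme with at least two nodes which contains none of these. In particular, $X$ has no dashed edge.

Consider $P_1$. If $X$ contains both 6 and 10, then $X=\{6,10\}$. Otherwise, if $X$ contains 9 then $X=\{9,10\}$, and if $X$ contains 7 then it lies in $\{1,2,7\}$ or $\{2,3,4,7\}$. The nodes 11 and 8 are dealt with by $\sigma$. In the remaining case $X$ lies in $\{1,\ldots,6\}$ or its image under $\sigma$, which are of type $B_6$. So $X$ is elliptic.

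Consider $P_2$. If $X$ contains $b_i$, then $X=\{a_i,b_i\}$. Otherwise $X$ has at most one of the $d_i$ and at most two of the $c_i$. If it has at most one $c_i$, it lies in a subscheme of type $E_6$. If it has two, say $c_1$ and $c_2$, it lies in $\{o,a_1,c_1,c_2,a_2,a_3,d_3\}$ and omits one of $o,a_1,a_2$. It then lies in a subscheme of type $F_4$ or $B_6$. Again $X$ is elliptic.

For each row of Table~\ref{lanner} in which $T$ is given, Proposition~\ref{test}(2) shows that $K_S=\{0\}$. For the other three rows we use the identities
\begin{align*}
e_9+e_{11}&=e_1+e_5+2\varphi^2(e_2+e_3+e_4)+\varphi^2(e_7+e_8),\\
c_3+(\sqrt2-1)d_3&=\sqrt2\,(o+a_1+a_2+b_1+b_2),\\
d_1+d_2&=3\sqrt2\,o+2\sqrt2\,(a_1+a_2+a_3)+u(b_1+b_2)+\sqrt2\,c_3.
\end{align*}
The first right-hand side involves all of $\{2,3,4,5,7\}$, and the other two involve all of $\{b_1,a_1,o\}$. By Proposition~\ref{test}(3), $K_S=\{0\}$ in these cases too. Proposition~\ref{test}(1) now applies.
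\end{proof}

Let $\Gamma_1$ and $\Gamma_2$ be the reflection groups of $P_1$ and $P_2$. Put $\OO_1=\mathbb Z[\varphi]$ and
\[
L_1=\{(k_0;k_1,\ldots,k_6)\in\OO_1^7:\ k_1+\ldots+k_6\in2\OO_1\}.
\]
The dual lattice $L_1^*$ consists of the vectors with coordinates in $\frac12\OO_1$ for which $k_1,\ldots,k_6$ are congruent modulo $\OO_1$. Thus $2L_1^*\subset L_1\subset L_1^*$. The $e_i$ of norm 2 lie in $L_1$, and those of norm 1 lie in $L_1^*$, so $\Gamma_1$ preserves $L_1$.

The second assertion of Theorem~\ref{main} is obtained by reflecting across facets with even labels, a device also used in \cite{A06}.

\begin{proposition}\label{orthogonal}
Let $D$ be the dihedral group of order 10 generated by $R_{e_6}$ and $R_{e_{10}}$. The union $Q$ of the images of $P_1$ under $D$ is a compact Coxeter polyhedron with 25 facets. Its facets with normals $e_9$ and $e_{11}$ are disjoint orthogonal facets.
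\end{proposition}

\begin{proof}
Every edge between $\{6,10\}$ and the rest of the scheme has label 4. Hence there is a retraction $\Gamma_1\to D$ which sends the other nine generators to the identity. Its kernel is a reflection group of index 10 which contains no reflection of $D$. The chamber of the kernel containing $P_1$ therefore contains $Q$, and by the index it equals $Q$.

The normals of $Q$ are the images under $D$ of the $e_i$ with $i\ne6,10$. Five of these $e_i$ are fixed by $D$, while $e_1,e_5,e_9,e_{11}$ have five images each. All 25 vectors lie in $L_1$ and have norm 2.

For $x\in L_1$, both
\[
(e_9,x)=-2\varphi^2x_0+2\varphi x_1
\quad\text{and}\quad
(e_{11},x)=-4\varphi^3x_0+\varphi^3(x_1+\ldots+x_6)-2\varphi x_6
\]
belong to $2\OO_1$. So if a facet of $Q$ meets $\Pi_{e_9}$ or $\Pi_{e_{11}}$ at an angle $\pi/m$, then $\cos(\pi/m)$ is an algebraic integer. All its conjugates have absolute value less than 1, so it is zero, and $m=2$. The two facets are disjoint because $g_{9,11}>1$.
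\end{proof}

The constructions of \cite{KN19} and \cite{JM87} can now be carried out for a compact Coxeter polyhedron of dimension 6.

\begin{corollary}
There is a family of pairwise disjoint closed round balls in $S^5$, with dense union, which is a single orbit of a convex cocompact reflection group.
\end{corollary}

\begin{proof}
Let $G$ be generated by the reflections in all the facets of $Q$ except the one on $\Pi_{e_9}$. Since that facet is orthogonal, $C=GQ$ is a convex set bounded by the pairwise disjoint hyperplanes of the orbit $G\Pi_{e_9}$. These are mirrors of the cocompact group $\Gamma_1$, which has no parabolic elements, so no two of them meet at infinity. Every point of $C$ is within a bounded distance of $\partial C$, so $C$ contains no halfspace. The balls which the hyperplanes cut off at infinity therefore have dense union.
\end{proof}

\begin{corollary}
For every $m$ there is a cocompact reflection group in $\HH^6$ whose inclusion in $O(7,1)$ lies in an $m$-parameter family of pairwise non-conjugate representations.
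\end{corollary}

\begin{proof}
Reflect $Q$ alternately in its two orthogonal facets to form a chain of $m+1$ copies. This is a Coxeter polyhedron with $m$ disjoint interior walls. Place it in $\HH^7$, and rotate the part beyond the $j$-th wall about that wall through an angle $\theta_j\in[0,\pi/2)$. The normals of the facets which cross a wall are fixed by the rotation about it, and any two adjacent facets meet a common copy of $Q$. So the Coxeter relations are preserved.

For each wall there is a normal $r$ of the chain, a copy of $e_1$ or $e_5$, whose component perpendicular to the wall has norm $2\varphi^2$. After bending, the product of $r$ with its former mirror image is $2-2\varphi^2(1+\cos\theta_j)$. The square of this number is a conjugacy invariant, and it determines $\theta_j$.
\end{proof}

\section{No smaller polyhedra}\label{smaller}

The polyhedron $P_1$ has 5 pairs of disjoint facets, while $N-n-2=3$. For $P_2$ the numbers are 12 and 5. So neither lies in $\mathcal P$, and it remains to prove that both are essential. We deal first with larger reflection groups, and then with dissections.

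Put $\OO_2=\mathbb Z[\sqrt2]$, and let $L_2$ be the $\OO_2$-lattice with basis $d_3,a_3,o,a_1,c_1,c_2,a_2$. Both $\OO_1$ and $\OO_2$ are principal ideal domains in which every totally positive unit is a square. We write $\bar k$ for the Galois conjugate of $k$. The conjugates of $f_1$ and $f_2$ are positive definite, so the group $\Delta_i$ generated by all the reflections of $\HH^6$ which preserve $L_i$ is discrete.

\begin{lemma}\label{mirrors}
The group $\Delta_i$ contains $\Gamma_i$, and contains every discrete reflection group which contains $\Gamma_i$. Each mirror of $\Delta_1$ has a normal of norm $2$ in $L_1$, or of norm $1$ in $L_1^*$. Each mirror of $\Delta_2$ has a normal in $L_2^*$ of norm $2$ or $2-\sqrt2$.
\end{lemma}

\begin{proof}
We begin with an observation about $L_2$. Its determinant is $-2\sqrt2\,u^2$, so it is unimodular away from the prime $\sqrt2$. Let $\nu$ be the valuation at this prime, with $\nu(2)=2$. The basis vectors other than $c_2$ span an even lattice $E_6$ of determinant 3. Hence the completion of $L_2$ splits as $E_6\perp\langle z\rangle$, with $\nu((z,z))=3$.

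Suppose that $v\in L_2^*$ and $2/(v,v)\in\OO_2$. Let $t$ be the coefficient of $z$ in $v$. If $\nu(t)\ge0$, then $v\in L_2$ and $\nu((v,v))=2$. If $\nu(t)=-j<0$, then $\nu((v,v))=3-2j$, and $\nu(2/(v,v))=2j-1\ge j$. In both cases $2v/(v,v)\in L_2$, so $R_v$ preserves $L_2$. This applies to all thirteen normals of $P_2$, and so $\Gamma_2\subset\Delta_2$. We have already seen that $\Gamma_1\subset\Delta_1$.

Now let $R$ be a reflection in a discrete group containing $\Gamma_i$, and let $F$ be the field of fractions of $\OO_i$. Then $R$ normalises a subgroup of finite index in $\Gamma_i$. This subgroup is absolutely irreducible, so it spans the algebra $M_7(F)$. By the Skolem--Noether theorem, $R$ is a scalar multiple of a matrix over $F$. As $R$ has trace 5, it is itself defined over $F$. Thus $R=R_v$ for a primitive vector $v\in L_i^*$, and $(v,v)$ is totally positive.

For a reflection $R_e\in\Gamma_i$, some power of $R_vR_e$ lies in $\Gamma_i$. So the trace of $R_vR_e$ is an algebraic integer, which means that
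\begin{equation}\label{integral}
\frac{4(v,e)^2}{(v,v)(e,e)}\in\OO_i .
\end{equation}
Each $L_i$ has a basis of such vectors $e$ of norm 2; for $L_1$ take $e_1,\ldots,e_5,R_{e_6}e_5,e_7$. Since $v$ is primitive, it follows that $2/(v,v)\in\OO_i$.

If $i=2$, the observation above shows that $R\in\Delta_2$, and that $\nu((v,v))$ is either 2, or odd and at most 1. Multiplying $v$ by a unit and a non-negative power of $\sqrt2$ makes its norm 2 or $2-\sqrt2$.

If $i=1$, then $(v,v)\in\frac12\OO_1$, and 2 is prime in $\OO_1$. After multiplying $v$ by a unit, its norm is $\frac12$, 1 or 2. In the first case $2v\in L_1$ has norm 2. In the last case, (\ref{integral}) with $e=e_6$ shows that $k_6$, and hence each of $k_1,\ldots,k_6$, lies in $\OO_1$. The equation $-2\varphi k_0^2+k_1^2+\ldots+k_6^2=2$ then gives $k_0\in\OO_1$ and $k_1+\ldots+k_6\in2\OO_1$, so $v\in L_1$. In every case $R\in\Delta_1$.
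\end{proof}

\begin{proposition}\label{maximal}
For $i=1,2$ we have $\Gamma_i=\Delta_i$.
\end{proposition}

\begin{proof}
Let $P'\subset P_i$ be a chamber of $\Delta_i$ containing $v_0$. It is enough to show that all the normals of $P_i$ are simple for $P'$. Any further simple normal would then lie in the cone $K$ of $P_i$, which has no vectors of positive norm.

By Lemma~\ref{mirrors}, $\Delta_i$ is the largest discrete reflection group containing $\Gamma_i$, so the symmetries of $P_i$ normalise it. A chamber is determined by the six normals at one of its vertices. Therefore a symmetry of $P_i$ which preserves an elliptic set of six simple normals preserves $P'$. This will allow us to stop the algorithm early.

Below, $\sum$ denotes a sum over the indices $1,\ldots,6$. A simple normal with $k_0>0$ will satisfy (\ref{order}), once we know that the first six normals are simple. We use repeatedly the fact that a non-zero square in $\OO_i$ has trace at least 2.

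\medskip\noindent\emph{The case $i=1$.} We find the normals with $k_0\ge0$ whose height is less than $\varphi^4/4$, the height of $e_{10}$.

For norm 1, put $y_j=2k_j\in\OO_1$. Then $\sum y_j^2=4+2\varphi y_0^2$, and $y_1,\ldots,y_6$ are congruent modulo 2. The bound on the height gives $0\le y_0<\varphi^2$, and the conjugate equation gives $|\bar y_0|<1.8$. So $y_0$ is one of $0,\varphi^{-1},1,\varphi$, and correspondingly $\sum y_j^2$ is
\[
4,\qquad 2+2\varphi,\qquad 4+2\varphi,\qquad 6+4\varphi .
\]
If $y_1,\ldots,y_6$ are even, the sum is divisible by 4, and we get only the vectors $\pm v_j$. Otherwise all six are non-zero, so the sum has trace at least 12 and must be $6+4\varphi$. This number has field norm 44. By the Cauchy--Schwarz inequality $\sum|y_j\bar y_j|\le\sqrt{44}<7$, so $y_1,\ldots,y_6$ are units. As they are congruent modulo 2, their ratios have the form $\pm\varphi^{3m}$. Since $\varphi^6+\varphi^{-6}=18$, the number
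\[
\Bigl(\sum y_j^2\Bigr)\Bigl(\sum\bar y_j^2\Bigr)=\sum_{j,l}(y_j/y_l)^2
\]
is either 36 or at least 52. This is a contradiction.

For norm 2 we have $\sum k_j^2=2+2\varphi k_0^2$, with $0\le k_0<1.86$ and $|\bar k_0|<1.28$. So $k_0$ is $0$, $1$ or $\varphi$, and the sum is $2$, $2\varphi^2$ or $4\varphi^2$. The non-zero squares of trace at most 8 are $1,\varphi^{\pm2},\varphi^{\pm4},4$. Hence the only expressions for 2 and 4 as sums of squares are
\[
2=1+1,\qquad 4=2^2=1+1+1+1=\varphi^2+1+\varphi^{-2}.
\]
The mirrors through $v_0$ therefore form the system $B_6$, and $e_1,\ldots,e_6$ are simple. The other solutions satisfying (\ref{order}) are $e_7$, $e_8$, $e_9$ and $(\varphi;\varphi^2,\varphi,1,0,0,0)$. The last has positive product with $e_7$, which has smaller height. By Proposition~\ref{algorithm}, $e_7,\ldots,e_{10}$ are simple. Finally, $\sigma$ preserves the elliptic set $\{2,7,4,8,6,10\}$, so $e_{11}=\sigma e_9$ is simple.

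\medskip\noindent\emph{The case $i=2$.} We find the normals with $k_0\ge0$ whose height is less than $u^2/2$, the height of $a_2$.

For a vector of $L_2^*$, the coordinates $k_1,\ldots,k_6$ lie in $\frac1{\sqrt2}\OO_2$ and are congruent modulo $\OO_2$. Hence $\sum k_j^2\in\OO_2$. As the norm is integral, $k_0\in\OO_2$. For norm 2, the height and the conjugate equation give $0\le k_0<u$ and $|\bar k_0|<1.19$. For norm $2-\sqrt2$ they give $0\le k_0<1.31$ and $|\bar k_0|<1.56$. In both cases $k_0$ is 0 or 1, and $\sum k_j^2$ is 2 or $2\pm\sqrt2$.

This sum has trace 4. If the $k_j$ were not in $\OO_2$, the trace would be at least 6, so they lie in $\OO_2$. In a square of $\OO_2$ the coefficient of $\sqrt2$ is even. So the sum is 2, and its only expressions are $1+1$ and $(\sqrt2)^2$. For $k_0=0$ we obtain the system $B_6$, so the first six normals are simple. For $k_0=1$ we obtain $b_3$ and $b_2$. By Proposition~\ref{algorithm}, $b_3$, $b_2$ and $a_2$ are simple.

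The transposition $(1\ 2)$ preserves the elliptic set $\{a_1,c_1,c_2,a_2,a_3,b_3\}$, so $b_1$ is simple. Then $S_3$ preserves the elliptic set of all the $a_j$ and $b_j$, so $c_3$, $d_1$ and $d_2$ are simple.
\end{proof}

\begin{proposition}\label{dissect}
No hyperplane divides $P_1$ or $P_2$ into two Coxeter polyhedra.
\end{proposition}

\begin{proof}
Suppose that $\Pi_h$ is such a hyperplane. Call a facet \emph{cut} if it has points strictly on both sides of $\Pi_h$. A cut facet makes two supplementary angles with $\Pi_h$, neither of which is obtuse, so its normal is orthogonal to $h$. The remaining facets form two sets $A$ and $B$, one on each side. Both are non-empty, because the two pieces are compact.

We claim that no $a\in A$ is adjacent to any $b\in B$. Otherwise their common face lies in $\Pi_h$, and $h$ is a combination of their normals with both coefficients non-zero. This face is the whole intersection of $a$ with $\Pi_h$, so $a$ has no other neighbour in $B$. Similarly $b$ has no other neighbour in $A$. Hence every facet adjacent to both $a$ and $b$ is cut, and we conclude:
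\begin{itemize}
\item[$(*)$] a node other than $a,b$, which has no dashed edge to either of them, is joined to both of them or to neither.
\end{itemize}

For $P_1$, apply $(*)$ to the nodes $2,3,4,6,10$, which lie on no dashed edge. This leaves only the pairs $\{2,4\}$, $\{6,9\}$, $\{6,10\}$ and $\{10,11\}$. They are excluded by the nodes 7, 5, 5 and 1 respectively.

For $P_2$, apply $(*)$ to $o,a_1,a_2,a_3$. This leaves only the pairs $\{a_i,a_j\}$, $\{b_i,c_i\}$ and $\{b_i,d_i\}$. The first is excluded by $b_i$, and the second by $c_j$ with $j\ne i$. In the third case $\Pi_h$ divides a right angle into two submultiples of $\pi$, so its angle $\theta$ with $\Pi_{b_i}$ is $\pi/6$, $\pi/4$ or $\pi/3$. But $(h,a_i)=0$ gives $\tan\theta=2\cos(\pi/8)>\sqrt3$. This proves the claim.

Thus every node of $A$ is joined to every node of $B$ by a dashed edge. For $P_1$ it follows that, up to symmetry, $A\cup B\subset\{1,8,9,11\}$. Then $h$ is orthogonal to $e_2,\ldots,e_7$ and $e_{10}$. For $P_2$, every dashed edge has an end among the $d_i$, so one of the two sets, say $A$, consists of nodes $d_i$. Up to symmetry $d_3\in A$, and then $B\subset\{b_1,b_2,c_3,d_1,d_2\}$. So $h$ is orthogonal to $a_3,o,a_1,c_1,c_2,a_2$ and $b_3$. In both cases Table~\ref{vectors} shows that the seven vectors are independent. Hence $h=0$, a contradiction.
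\end{proof}

By Lemma~\ref{mirrors} and Propositions~\ref{maximal} and~\ref{dissect}, the polyhedra $P_1$ and $P_2$ are essential, and Theorem~\ref{main} is proved.

\end{document}
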